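\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\idd}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ptw}{P_{\leftrightarrow}}
\newcommand{\Qtw}{Q_{\leftrightarrow}}

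\title{Sharp Convergence Rates of Dynamic Capacities\\ of Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a quantum channel $\Phi$ is iterated, the capacities of $\Phi^t$ decrease to values fixed by the block sizes of its peripheral subspace. Fawzi, Gao, Rahaman and Taheri bounded the distance to these values by an exponential when $\Phi$ is GNS-symmetric. We determine the true rate of convergence, through explicit upper and lower bounds, for every channel with a full-rank invariant state. The classical capacity converges at exactly twice the relaxation rate inside the blocks. The quantum and private capacities converge exponentially, doubly exponentially, or in finite time, and we identify the case and the rate. For semigroups the case is decided by the block sizes alone. After an explicit time, the classical, private and two-way private capacities are given exactly by single-letter formulas. We also improve the known upper bounds for arbitrary channels.
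\end{abstract}

\section{Introduction}

A quantum memory that is left alone for $t$ steps of Markovian noise undergoes a channel $\Phi^t$. Part of the memory is never damaged. The peripheral subspace of $\Phi$ has the form $\bigoplus_k\cM_{d_k}\otimes\omega_k$, and it holds $\log\sum_kd_k$ units of classical information, or $\log\max_kd_k$ units of quantum information, forever. At a finite time one can usually store more. We call the difference between a capacity of $\Phi^t$ and its limit the \emph{excess}. How large is the excess, and which features of the noise control it?

\medskip\noindent\textbf{Prior work.}
The limits were identified in \cite{SRD,FRT,SD}. For an arbitrary channel, let $\varepsilon_t$ be the diamond distance between $\Phi^t$ and its peripheral part. Singh and Datta \cite{SD} showed that the quantum and private excess is $O(\varepsilon_t)$ and that the classical excess is $O(\varepsilon_t\log(1/\varepsilon_t))$. Exponential bounds had been obtained earlier for primitive semigroups \cite{MF} and for semigroups built from group representations \cite{BJLRS}. Primitive channels become entanglement-breaking in finite time \cite{HRS}.

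The closest work is that of Fawzi, Gao, Rahaman and Taheri \cite{FGRT}. For GNS-symmetric $\Phi$ and even $t$, they bound the classical and the quantum excess by
\begin{equation}\label{eq:old}
e^{-\alpha_ct}\log\Lambda_c,\qquad\text{where }\ \alpha_c\ge\frac{\lambda}{\log(10\Lambda_c)} .
\end{equation}
Here $\alpha_c$ is the complete entropy contraction constant, $\Lambda_c$ is the complete Pimsner--Popa index and $\lambda$ is the spectral gap. The estimate on $\alpha_c$ comes from \cite{GJLL}. Gao and Guo \cite{GG} have since proved such an estimate without symmetry, with a similar logarithmic loss. These results bound the excess only from above.

\medskip\noindent\textbf{Our contributions.}
Except in the last item below, we assume only that $\Phi$ has a full-rank invariant state. The decaying part of $\Phi^t$ splits into pieces, three of which matter. Their norms are $a_t$ for relaxation inside a block, $b_t$ for coherence between two largest blocks, and $c_t$ for coherence between a largest block and a smaller one. For GNS-symmetric channels, each is the $t$-th power of the modulus of an eigenvalue, or zero.

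\begin{itemize}
\item\textbf{The exact rates.} We prove, with explicit constants, that
\begin{align*}
C(\Phi^t)-\log\textstyle\sum_kd_k&=\Theta(a_t^2),\\
Q(\Phi^t)-\log\max_kd_k&=\Theta(b_t^2)+\exp\bigl(-\Theta(c_t^{-2})\bigr).
\end{align*}
The second line also holds for the private capacity, and with two-way classical assistance (Theorem~\ref{thm:rates}). Thus, when the largest block is unique, the exponential in \eqref{eq:old} can be replaced by a double exponential for all these capacities except $C$.

\item\textbf{Exact capacities at finite times.} After an explicit time, the classical, private and two-way private capacities of $\Phi^t$ have single-letter formulas, and the last two coincide (Theorem~\ref{thm:exact}). In the GNS-symmetric case this time is $\frac{5}{4\lambda}\log\Lambda_c$.

\item\textbf{Bounds at all times.} Theorem~\ref{thm:alltime} contains the bound $e^{-\alpha_ct}\log\Lambda_c$ without the symmetry assumption. It adds a second bound, which for GNS-symmetric channels is $\log(1+(\Lambda_c-1)e^{-2\lambda t})$. This improves the explicit form of \eqref{eq:old} at every time, and it has a one-shot version for every error $\delta<1$.

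\item\textbf{Arbitrary channels.} With no assumption on $\Phi$, each excess is $O(s_t+\varepsilon_t^2\log(1/\varepsilon_t))$, where $s_t\le\varepsilon_t$ is the probability of remaining in the transient subspace. Both terms are needed (Theorem~\ref{thm:general}).
\end{itemize}

The proofs build on several earlier ideas. Comparison with a conditional expectation is the method of \cite{GJL,BJLRS,FGRT}. Up to a unitary, $\Phi^t$ is a partially coherent, or generalized, direct sum in the sense of Chessa and Giovannetti \cite{CG} and Wu and Zhou \cite{WZ}, and our achievable rates use block-diagonal inputs as they do. Our formula for $C$ extends the direct-sum formula of Fukuda and Wolf \cite{FW}. For bosonic dephasing channels, Arqand and Smith \cite{AS} used a chain rule for the relative entropy of entanglement to show that classical assistance does not help, and our converse is of the same kind. The doubly exponential lower bound is a quantitative use of Siddhu's logarithmic singularities \cite{Sid}.

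\section{Definitions and Preliminaries}

\noindent\textbf{Notations.} Hilbert spaces are finite-dimensional and logarithms are natural. We write $S$ for entropy, $h$ for binary entropy, $D$ for relative entropy, $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm. Inverses are taken on supports. The Choi matrix of a map $\cN$ is $J(\cN)=\sum_{i,j}\ketbra ij\otimes\cN(\ketbra ij)$. Identity operators and identity maps on unaffected tensor factors are often omitted. Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $\Phi$ but not on $t$.

\subsection{Peripheral subspace and projection}

Given a decomposition $H=\bigoplus_{k=1}^KH_{k,1}\otimes H_{k,2}$ with block projectors $\Pi_k$, and full-rank states $\omega_k$ on $H_{k,2}$, we call the channel
\begin{equation}\label{eq:block}
X\longmapsto\bigoplus_k\tr_{H_{k,2}}(\Pi_kX\Pi_k)\otimes\omega_k
\end{equation}
a \emph{block projection} with sizes $d_k=\dim H_{k,1}$. Pinchings and the identity are block projections, and so are tensor products of block projections. The adjoint of a block projection $\cF$ is a conditional expectation, which gives the standard chain rule (see, e.g., \cite{GR,GG})
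\begin{equation}\label{eq:chain}
D(\tau\|\sigma)=D(\tau\|\cF\tau)+D(\cF\tau\|\sigma)\qquad\text{whenever }\cF\sigma=\sigma .
\end{equation}

The peripheral projection $\cP$ of $\Phi$ is its spectral projection for the eigenvalues of modulus one. \emph{Except in Section~\ref{sec:general}, $\Phi$ has a full-rank invariant state.} Then $\cP$ is a block projection, and $\Phi^*$ restricts to a $*$-automorphism of $\cA=\bigoplus_k\cM_{d_k}\otimes\one$ \cite{Wolf,CJ}. From now on the data in \eqref{eq:block} refer to $\cP$. Put
\[
N=\sum_kd_k,\qquad d_*=\max_kd_k,\qquad M=\{k:d_k=d_*\},\qquad \omega=\bigoplus_k\one_{d_k}\otimes\omega_k .
\]
The index $\Lambda_c$ is the least constant for which $\Lambda_c\cP-\idd$ is completely positive. It equals $\sum_k\tr\omega_k^{-1}$ (see \cite[Section 2.1]{GG}). In particular $\|\omega_k^{-1}\|\le\Lambda_c$ and $(\dim H_{k,2})^2\le\Lambda_c$.

\begin{lemma}\label{lem:structure}
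For each $t$ there are a permutation $k\mapsto k'$, unitaries $U_k:H_{k,1}\to H_{k',1}$ and isometries $V_k:H_{k,2}\to H_{k',2}\otimes H_E$ such that $V=\bigoplus_kU_k\otimes V_k$ is a Stinespring isometry of $\Phi^t$.
\end{lemma}

\begin{proof}
Let $V$ be any Stinespring isometry and let $\beta=(\Phi^t)^*$. For $a\in\cA$, the operator $Y=aV-V\beta(a)$ satisfies $Y^\dagger Y=\beta(a^\dagger a)-\beta(a)^\dagger\beta(a)=0$. Hence $aV=V\beta(a)$. An automorphism of $\cA$ maps each summand $k'$ onto a summand $k$ by $x\mapsto U_k^\dagger xU_k$. Taking $a=\Pi_{k'}$ shows that $V$ maps block $k$ into block $k'$ tensored with $H_E$. On block $k$ the operator $U_k^\dagger V$ commutes with $\cM_{d_k}$, so it has the form $\one\otimes V_k$.
\end{proof}

Suppressing $t$ from the notation, define
\[
\Psi_{kl}(x)=\tr_E(V_kxV_l^\dagger),\qquad\Psi_k=\Psi_{kk},\qquad\Psi_k^c(x)=\tr_{H_{k',2}}(V_kxV_k^\dagger),\qquad J_{kl}=J(\Psi_{kl}).
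\]
Since $\Phi$ preserves the range of $\cP$, we have $\Psi_k(\omega_k)=\omega_{k'}$ and $\Phi(\omega)=\omega$. The $U_k$ can be undone by a unitary of $\cA$ at the output. This changes none of the quantities below, so we take $U_k=\one$ in computations.

\subsection{Capacities of quantum channels}

A classical (quantum) code of size $d$ and error $\delta$ for a channel $\cN$ is an encoder and decoder that transmit $d$ messages with average success probability at least $1-\delta$ (a $d$-dimensional system with entanglement fidelity at least $1-\delta$). The largest values of $\log d$ are the one-shot capacities $C_\delta(\cN)$ and $Q_\delta(\cN)$. The asymptotic classical, quantum and private capacities are $C$, $Q$ and $P$. With free two-way public communication the last two become $\Qtw$ and $\Ptw$. Both $P$ and $\Qtw$ lie between $Q$ and $\Ptw$. We use the following known facts.

\begin{enumerate}
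\item[(F1)] $C(\cN)=\lim_n\frac1n\chi(\cN^{\otimes n})\ge\chi(\cN)$. The Holevo information satisfies $\chi(\cN)=\min_\sigma\max_\rho D(\cN\rho\|\sigma)$, and the minimum is attained at an output of $\cN$ \cite{SW}. It is additive for entanglement-breaking channels \cite{Shor}.
\item[(F2)] With output $B$ and environment $E$, one has $Q\ge S(B)-S(E)$ for every input state, and $P\ge I(X:B)-I(X:E)$ for every input ensemble labelled by $X$ \cite{Dev}.
\item[(F3)] Let $E_R$ be the minimum relative entropy to a separable state. Then \cite[Proposition 13]{KW}
\[
\Ptw(\cN)\le\sup_{\rho_{A'AB'}}\bigl[E_R(A':BB')_{\cN(\rho)}-E_R(A'A:B')_\rho\bigr].
\]
\item[(F4)] If $X$ is a Hermitian bipartite operator with $\|X\|_2\le1$, then $\one+X$ is separable \cite{GB}.
\end{enumerate}

\subsection{Contraction coefficients and GNS-symmetry}

As in \cite{GJLL,FGRT}, $\alpha_c$ is the largest $\alpha\ge0$ such that $D(\Phi\rho\|\Phi\cP\rho)\le e^{-\alpha}D(\rho\|\cP\rho)$ for all states $\rho$ on $H$ and a reference system. We need finer quantities. They are measured in the Hilbert norm $\|X\|_\omega=\|X\omega^{-1/2}\|_2$.

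\begin{definition}
Let $\mu_{kl}=\mu_{kl}(t)$ be the norm of $\Phi^t(\idd-\cP)$ on the corner $\Pi_kB(H)\Pi_l$, with respect to $\|\cdot\|_\omega$. With the convention $\max\emptyset=0$, set
\[
\mu_t=\max_{k,l}\mu_{kl},\quad a_t=\max_k\mu_{kk},\quad b_t=\max_{k,l\in M,\ k\ne l}\mu_{kl},\quad c_t=\max_{k\in M,\ l\notin M}\max\{\mu_{kl},\mu_{lk}\}.
\]
\end{definition}

The same splitting of the norm into corners appears in \cite[Section 2.2]{GG}. For an operator $x$ from $H_{l,2}$ to $H_{k,2}$ we also write $\|x\|_\omega=\|x\omega_l^{-1/2}\|_2$. Then $\mu_{kl}$ is the norm of
$\Psi^0_{kl}=\Psi_{kl}-\delta_{kl}\tr(\cdot)\,\omega_{k'}$, and H\"older's inequality gives
\begin{equation}\label{eq:norms}
\|x\|_1\le\|x\|_\omega\le\Lambda_c^{1/2}\|x\|_1 .
\end{equation}
For $k=l$, the state $\omega_k$ is a unit vector orthogonal to the traceless operators. So $x^0=x-\tr(x)\omega_k$ satisfies
\begin{equation}\label{eq:pyth}
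\|x\|_\omega^2=|\tr x|^2+\|x^0\|_\omega^2,\qquad\Psi_k(x^0)=\Psi_{kk}^0(x^0)=\Psi^0_{kk}(x).
\end{equation}

Distinct corners are orthogonal and have orthogonal images, and $d_{k'}=d_k$. Therefore each of $\mu_t,a_t,b_t,c_t$ is the norm of $(\Phi-\Phi\cP)^t$ on an invariant subspace. Denote the spectral radii of $\Phi-\Phi\cP$ on these subspaces by $e^{-\lambda},e^{-\lambda_a},e^{-\lambda_b},e^{-\lambda_c}$, with exponents in $(0,\infty]$. By the Jordan form, $a_t=\Theta(t^je^{-\lambda_at})$ for some integer $j\ge0$ if $\lambda_a<\infty$, and $a_t=0$ for large $t$ otherwise. The same holds for the other three sequences.

The channel is \emph{GNS-symmetric} if $\Phi(Y\sigma)=\Phi^*(Y)\sigma$ for all $Y$ and some full-rank state $\sigma$. Such a $\sigma$ is invariant, so $\omega=a\sigma$ with $a\in\cA$. The relation $aV=V\Phi^*(a)$ then gives
\[
\Phi(Y\omega)=\Phi^*(Ya)\sigma=\Phi^*(Y)\Phi^*(a)\sigma=\Phi^*(Y)\Phi(\omega)=\Phi^*(Y)\omega .
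\]
This says that $\Phi$ is self-adjoint for $\|\cdot\|_\omega$. For GNS-symmetric channels we therefore have
\begin{equation}\label{eq:gns}
\mu_t=e^{-\lambda t},\qquad a_t=e^{-\lambda_at},\qquad b_t=e^{-\lambda_bt},\qquad c_t=e^{-\lambda_ct},\qquad\lambda_a,\lambda_b,\lambda_c\ge\lambda .
\end{equation}

\section{Main results}

\subsection{Sharp convergence to the infinite-time capacity}

Set
\[
\kappa=16\Lambda_c^{5/2},\qquad g=\min\bigl(\{1\}\cup\{\log(d_*/d_l):l\notin M\}\bigr)\ge1/d_* .
\]
Terms containing $c_t^{-2}$ are read as zero when $c_t=0$. The results of this subsection also hold, with the same proofs, for a quantum Markov semigroup $(\cT_t)$ with a full-rank invariant state, with $\cT_t$ in place of $\Phi^t$. In that case $\alpha_c$ is defined by the decay factor $e^{-\alpha t}$ for all $t\ge0$.

\begin{theorem}\label{thm:rates}
Let $\Phi$ be a channel with a full-rank invariant state. For all $t\ge1$,
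\begin{gather}
\frac{a_t^2}{8N\Lambda_c}\le C(\Phi^t)-\log N\le\log\bigl(1+(\Lambda_c-1)a_t^2\bigr),\label{eq:C}\\
Q(\Phi^t)-\log d_*\ge\max\Bigl\{\frac{b_t^2}{2\Lambda_c},\ \frac{c_t^2}{4\Lambda_c}\exp\Bigl(-\frac{\Lambda_c\log d_*}{c_t^2}\Bigr)\Bigr\}.\label{eq:Qlow}
\end{gather}
Whenever $\kappa\mu_t^2\le g$,
\begin{equation}\label{eq:Qup}
Q(\Phi^t)-\log d_*\le\Ptw(\Phi^t)-\log d_*\le\kappa b_t^2+\kappa c_t^2\exp\Bigl(-\frac{g}{\kappa c_t^2}\Bigr).
\end{equation}
\end{theorem}

The condition for \eqref{eq:Qup} holds for all large $t$. By \eqref{eq:gns}, for GNS-symmetric channels it holds as soon as $t\ge\frac1{2\lambda}\log(16d_*\Lambda_c^{5/2})$.

\begin{corollary}\label{cor:tri}
Let $\xi_t$ be the excess over $\log d_*$ of any one of $Q,P,\Qtw,\Ptw$. As $t\to\infty$:
\begin{enumerate}
\item[(i)] if $\lambda_b<\infty$, then $\xi_t=\Theta(b_t^2)$, so $\frac1t\log\frac1{\xi_t}\to2\lambda_b$;
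\item[(ii)] if $\lambda_b=\infty$ and $\lambda_c<\infty$, then $\xi_t=\exp(-\Theta(c_t^{-2}))$, so $\frac1t\log\log\frac1{\xi_t}\to2\lambda_c$;
\item[(iii)] if $\lambda_b=\lambda_c=\infty$, then $\xi_t=0$ for all large $t$.
\end{enumerate}
For a semigroup, these cases occur exactly when $|M|\ge2$, when $|M|=1<K$, and when $K=1$, respectively.
\end{corollary}

For a probability vector $p=(p_k)$ and states $\rho=(\rho_k)$ on the spaces $H_{k,2}$, define
\begin{equation}\label{eq:R}
R_t(p,\rho)=\sum_kp_k\log d_k+S(Z|E),\qquad\text{evaluated on }\sum_kp_k\ketbra kk_Z\otimes\Psi_k^c(\rho_k).
\end{equation}
This is a concave function of the operators $p_k\rho_k$.

\begin{theorem}\label{thm:exact}
Suppose that every $\Psi_k$ is entanglement-breaking, which is the case if $\Lambda_c^{5/2}a_t^2\le1$. Then
\[
C(\Phi^t)=\log\sum_kd_ke^{\chi(\Psi_k)},\qquad P(\Phi^t)=\Ptw(\Phi^t)=\max_{p,\rho}R_t(p,\rho).
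\]
\end{theorem}

\begin{theorem}\label{thm:alltime}
Let $w_t=\log(1+(\Lambda_c-1)\mu_t^2)$. For all $t\ge1$,
\begin{equation}\label{eq:alltime}
\max\bigl\{C(\Phi^t)-\log N,\ \Ptw(\Phi^t)-\log d_*\bigr\}\le\min\bigl\{e^{-\alpha_ct}\log\Lambda_c,\ w_t\bigr\}.
\end{equation}
Moreover, for all $n\ge1$ and $\delta\in[0,1)$,
\begin{align*}
C_\delta\bigl((\Phi^t)^{\otimes n}\bigr)&\le n(\log N+w_t)+2\log\tfrac1{1-\delta},\\
Q_\delta\bigl((\Phi^t)^{\otimes n}\bigr)&\le n(\log d_*+w_t)+2\log\tfrac1{1-\delta}.
\end{align*}
\end{theorem}

\begin{remark}
In the GNS-symmetric case, regard $w_t$ as a function of real $t\ge0$. It has $w_0=\log\Lambda_c$ and derivative $-2\lambda(1-e^{-w_t})\le-2\lambda w_t/(1+w_t)$. Hence $w_t\le e^{-2\lambda t/(1+\log\Lambda_c)}\log\Lambda_c$, which is at most the explicit bound in \eqref{eq:old} for every $t$. In the one-shot bounds, an additive term replaces the factors $(1-\delta)^{-1}$ and $(1-4\delta)^{-1}$ of \cite{FGRT}. The finite-blocklength bounds of \cite{SD} also have an additive term, but their correction per copy is linear in $\mu_t$ and ours is quadratic.
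\end{remark}

The proofs rest on six lemmas. The first three reduce capacities to entropic quantities, and the last three estimate those quantities. For a channel $\cN$ and a block projection $\cF$ on its output space, put
\[
D_\cF(\cN)=\sup_\psi D(\cN\psi\|\cF\cN\psi),
\]
where the input may include a reference system. By joint convexity, pure inputs suffice. Fix a basis $\{\ket i\}$ of each $H_{k,1}$, and let $\Delta$ be the pinching by the projectors $\ketbra ii\otimes\one_{H_{k,2}}$.

\begin{lemma}\label{lem:compare}
Let $\cF$ be a block projection whose largest size is $d$.
\begin{enumerate}
\item[(a)] $C(\cN)\le C(\cF\cN)+D_\cF(\cN)$.
\item[(b)] If $\cF\cN$ is entanglement-breaking, then $\Ptw(\cN)\le D_\cF(\cN)$.
\item[(c)] In all cases, $\Ptw(\cN)\le\log d+D_\cF(\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be the minimizer in (F1) for $(\cF\cN)^{\otimes n}$. It is fixed by $\cF$ on each factor. Let $\tau_0$ be an output of $\cN^{\otimes n}$, and obtain $\tau_j$ from it by applying $\cF$ to the first $j$ factors. Using \eqref{eq:chain} $n$ times,
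\[
D(\tau_0\|\sigma)=\sum_{j=1}^nD(\tau_{j-1}\|\tau_j)+D(\tau_n\|\sigma)\le nD_\cF(\cN)+\chi\bigl((\cF\cN)^{\otimes n}\bigr).
\]
In the $j$-th term the other factors serve as the reference. Now apply (F1).

(b) Given $\rho_{A'AB'}$, let $\sigma$ be a separable state attaining $E_R(A'A:B')_\rho$. Then $\cF\cN\sigma$ is separable across $A':BB'$. By \eqref{eq:chain} and data processing,
\[
D(\cN\rho\|\cF\cN\sigma)=D(\cN\rho\|\cF\cN\rho)+D(\cF\cN\rho\|\cF\cN\sigma)\le D_\cF(\cN)+D(\rho\|\sigma).
\]
Now apply (F3).

(c) Define $\Delta$ using the decomposition of $\cF$. Then $\Delta\cF=\cF\Delta$ is a block projection with all sizes equal to one, so it is entanglement-breaking. The pinching inequality in each block gives $\cF\tau\le d\,\Delta\cF\tau$. By \eqref{eq:chain}, $D(\tau\|\Delta\cF\tau)\le D(\tau\|\cF\tau)+\log d$. Apply (b) to $\Delta\cF$.
\end{proof}

\begin{lemma}\label{lem:rate}
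We have $D_\Delta(\Phi^t)\le\max_{p,\rho}R_t(p,\rho)\le P(\Phi^t)$. If all $\rho_k$ are pure, then $R_t(p,\rho)\le Q(\Phi^t)$.
\end{lemma}

\begin{proof}
Write a pure input as $\sum_{k,i}\sqrt{p_{ki}}\,\ket i\otimes\ket{u_{ki}}$, where $u_{ki}$ is a unit vector on $H_{k,2}$ and the reference. Let $\rho_{ki}$ be its marginal on $H_{k,2}$, let $\eta_{ki}=\Psi_k^c(\rho_{ki})$, and let $\tau$ be the joint state of the output and the reference. After $V$ is applied, the terms of the sum lie in orthogonal subspaces of the output. So the environment is in the state $\sum p_{ki}\eta_{ki}$. The two marginals of a pure state have equal entropy, and hence
\begin{equation}\label{eq:entropies}
S(\tau)=S\Bigl(\sum_{k,i}p_{ki}\eta_{ki}\Bigr),\qquad S(\Delta\tau)=\sum_{k,i}p_{ki}\bigl(S(\eta_{ki})-\log p_{ki}\bigr).
\end{equation}
Let the classical registers $Z$ and $Y$ hold $k$ and $i$. Subtracting gives
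\begin{equation}\label{eq:coh}
D(\tau\|\Delta\tau)=S(ZY|E).
\end{equation}
This equals $S(Z|E)+S(Y|ZE)$, which is at most $R_t(p,\rho)$ for $p_k\rho_k=\sum_ip_{ki}\rho_{ki}$.

Next, given $(p,\rho)$, send $\ketbra ii\otimes\rho_k$ with probability $p_k/d_k$. The output determines $(k,i)$ and the environment depends only on $k$. So $I(ZY:B)-I(ZY:E)=R_t(p,\rho)$. If the $\rho_k$ are pure, then $S(\Psi_k\rho_k)=S(\Psi_k^c\rho_k)$, and the average input has $S(B)-S(E)=R_t(p,\rho)$. The remaining claims follow from (F2).
\end{proof}

The next lemma shows that coherence between blocks is useless for classical communication.

\begin{lemma}\label{lem:holevo}
For all $t$ and $n$,
\[
\chi\bigl((\Phi^t)^{\otimes n}\bigr)=\log\sum_{k_1,\dots,k_n}d_{k_1}\cdots d_{k_n}\exp\chi(\Psi_{k_1}\otimes\dots\otimes\Psi_{k_n}).
\]
\end{lemma}

\begin{proof}
We use only the form of $V$ in Lemma~\ref{lem:structure}. This form passes to tensor powers, so we may take $n=1$. Put $\chi_k=\chi(\Psi_k)$ and $\zeta=\sum_kd_ke^{\chi_k}$. Choose $(k,i)$ with probability $e^{\chi_k}/\zeta$, and use an optimal ensemble for $\Psi_k$ on $H_{k,2}$. The resulting Holevo quantity is $\log\zeta$.

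For the converse, let $\sigma_k$ be the minimizer in (F1) for $\Psi_k$, and let $\sigma=\zeta^{-1}\bigoplus_ke^{\chi_k}\one_{d_k}\otimes\sigma_k$. Take a pure input with no reference, written as in the previous proof. Each $\rho_{ki}$ is now pure. So \eqref{eq:entropies} and concavity give $S(\tau)\ge\sum p_{ki}S(\eta_{ki})=\sum p_{ki}S(\Psi_k\rho_{ki})$. Since $\tr(\tau\log\sigma)=\tr(\Delta(\tau)\log\sigma)$, we obtain
\[
D(\tau\|\sigma)\le\log\zeta+\sum_{k,i}p_{ki}\bigl[D(\Psi_k\rho_{ki}\|\sigma_k)-\chi_k\bigr]\le\log\zeta .
\]
Convexity extends this to mixed inputs, and (F1) finishes the proof.
\end{proof}

For channels with $\supp J(\cN)\subseteq\supp J(\cK)$, let
\[
W(\cN\|\cK)=\bigl\|\tr_B\bigl[J(\cN)J(\cK)^{-1}J(\cN)\bigr]\bigr\|.
\]
Its logarithm is the geometric R\'enyi channel divergence of order two \cite{FF}. The formula shows that $W$ is multiplicative under tensor products.

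\begin{lemma}\label{lem:W}
For a pure input $\psi$ with a reference, the states $\tau=\cN\psi$ and $\sigma=\cK\psi$ satisfy
\begin{equation}\label{eq:W}
e^{D(\tau\|\sigma)}\le\tr(\tau\sigma^{-1}\tau)\le W(\cN\|\cK).
\end{equation}
Moreover, $W(\Phi^t\|\cP\Phi^t)\le e^{w_t}$ and $W(\Psi_k\|\tr(\cdot)\omega_{k'})\le1+(\Lambda_c-1)a_t^2$.
\end{lemma}

\begin{proof}
The first inequality is monotonicity of the Petz--R\'enyi divergence in its order. There is an operator $r$ on the reference with $\|r\|_2=1$, $\tau=rJ(\cN)r^\dagger$ and $\sigma=rJ(\cK)r^\dagger$. Put $F=rJ(\cK)^{1/2}$ and $G=J(\cK)^{-1/2}J(\cN)r^\dagger$, so that $\sigma=FF^\dagger$ and $\tau=FG$. Since $F^\dagger\sigma^{-1}F$ is a projector, $\tr(\tau\sigma^{-1}\tau)\le\tr G^\dagger G\le W(\cN\|\cK)$.

With $\ket{\Gamma_k}=\sum_{i=1}^{d_k}\ket{ii}$ we have
\[
J(\Phi^t)=\sum_{k,l}\ketbra{\Gamma_k}{\Gamma_l}\otimes J_{kl},\qquad J(\cP\Phi^t)=\bigoplus_k\ketbra{\Gamma_k}{\Gamma_k}\otimes\one\otimes\omega_{k'}.
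\]
The support condition holds, and the operator in the definition of $W$ is $\bigoplus_k\one_{d_k}\otimes\sum_l\tr_B(J_{kl}\omega_{l'}^{-1}J_{kl}^\dagger)$. Hence
\[
W(\Phi^t\|\cP\Phi^t)=\max_k\max_u\sum_l\sum_j\|\Psi_{kl}(\ketbra uj)\|_\omega^2,
\]
where $u$ is a unit vector of $H_{k,2}$ and $j$ runs over a basis of $H_{l,2}$. Note that $\sum_j\|\ketbra uj\|_\omega^2=\tr\omega_l^{-1}$. So a term with $l\ne k$ is at most $\mu_{kl}^2\tr\omega_l^{-1}$. By \eqref{eq:pyth}, applied to both input and output, the term $l=k$ is at most $1+\mu_{kk}^2(\tr\omega_k^{-1}-1)$. Summing gives the bound $e^{w_t}$. The term $l=k$ alone, maximized over $u$, is $W(\Psi_k\|\tr(\cdot)\omega_{k'})$.
\end{proof}

The following estimate is the source of the double exponential. It shows that coherence with a block of small weight $y$ contributes only $O(y\log(1/y))$ to a relative entropy, whatever the spectra inside the blocks. Define
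\[
\phi(x,y)=xy\,\frac{\log x-\log y}{x-y}=\int_0^1\Bigl(\frac{1-u}{x}+\frac uy\Bigr)^{-1}du,
\]
extended continuously to $x,y\ge0$. As an average of harmonic means, $\phi$ is symmetric, nondecreasing, concave and homogeneous of degree one. Also,
\begin{equation}\label{eq:phi}
\phi(x,y)\le\frac{x+y}2,\qquad\phi(x,y)\le e^{-L}x+Ly\quad\text{for all }L\ge1 .
\end{equation}
The first bound compares harmonic and arithmetic means. The second is clear for $x\le y$, where $\phi\le y$. For $r=x/y>1$ we have $\phi=y(\log r+\frac{\log r}{r-1})\le y(1+\log r)\le y(L+re^{-L})$.

\begin{lemma}\label{lem:quad}
Let $\tau$ and $\sigma=\bigoplus_kF_kF_k^\dagger$ be states, where the $F_k$ are square matrices, and put $p_k=\tr F_kF_k^\dagger$. If the blocks of $\tau-\sigma$ are $F_kG_{kl}F_l^\dagger$, then
\[
D(\tau\|\sigma)\le\sum_{k,l}\|G_{kl}\|^2\phi(p_k,p_l).
\]
\end{lemma}

\begin{proof}
By polar decomposition we may assume $F_k\ge0$, since this changes the $G_{kl}$ only by unitaries. Restrict all operators to $\supp\sigma$, which contains $\supp\tau$. We start from a known quadratic bound \cite{GR}. Let $\Gamma$ be the derivative of the logarithm at $\sigma$, and let $X=\tau-\sigma$. Operator concavity gives $\log\tau-\log\sigma\le\Gamma(X)$, and $\tr\sigma\Gamma(X)=\tr X=0$. Thus $D(\tau\|\sigma)\le\tr X\Gamma(X)$, which extends to singular $\tau$ by continuity.

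Let $x_{ka}$ be the eigenvalues of $F_k^2$. In the corresponding eigenbases,
\[
\tr X\Gamma(X)=\sum_{k,l}\sum_{a,b}|(G_{kl})_{ab}|^2\phi(x_{ka},x_{lb}).
\]
Fix $k,l$ and put $v_{ab}=|(G_{kl})_{ab}|^2$. Every row sum and column sum of $v$ is at most $\|G_{kl}\|^2$. A concave homogeneous function is superadditive, so
\[
\sum_{a,b}v_{ab}\,\phi(x_{ka},x_{lb})\le\phi\Bigl(\sum_{a,b}v_{ab}x_{ka},\sum_{a,b}v_{ab}x_{lb}\Bigr)\le\|G_{kl}\|^2\phi(p_k,p_l).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:choi}
If $\Lambda_c^{5/2}a_t^2\le1$, then every $\Psi_k$ is entanglement-breaking. If $\kappa a_t^2\le1$, then every $J_{kk}$ is invertible, and the numbers $\gamma_{kl}=\gamma_{lk}=\|J_{kk}^{-1/2}J_{kl}J_{ll}^{-1/2}\|$ satisfy
\begin{equation}\label{eq:rows}
\sum_{l\in I}\gamma_{kl}^2\le\frac\kappa4\max_{l\in I}\mu_{kl}^2\qquad\text{for every $k$ and every set $I$ of blocks with }k\notin I .
\end{equation}
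\end{lemma}

\begin{proof}
Let $X_{kl}=\omega_{k'}^{-1/2}J(\Psi^0_{kl})\,\omega_{l'}^{-1/2}$. Then
\[
\|X_{kl}\|_2^2\le\|\omega_{k'}^{-1}\|\sum_{i,j}\|\Psi_{kl}^0(\ketbra ij)\|_\omega^2\le\Lambda_c\,\mu_{kl}^2\dim H_{k,2}\,\tr\omega_l^{-1}\le\Lambda_c^{3/2}\mu_{kl}^2\tr\omega_l^{-1}.
\]
In particular $\|X_{kk}\|_2^2\le\Lambda_c^{5/2}a_t^2$. Since $J_{kk}=\omega_{k'}^{1/2}(\one+X_{kk})\omega_{k'}^{1/2}$, the first claim follows from (F4), as in \cite{HRS}. If $\kappa a_t^2\le1$, then $\|X_{kk}\|\le\frac14$, so $J_{kk}\ge\frac12\one\otimes\omega_{k'}$. Hence $\gamma_{kl}\le2\|X_{kl}\|_2$ for $k\ne l$. Square this and sum over $l\in I$, using $\sum_l\tr\omega_l^{-1}=\Lambda_c$.
\end{proof}

We now prove the theorems. The exact formulas come first because \eqref{eq:Qup} depends on them.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The sufficient condition is part of Lemma~\ref{lem:choi}. By (F1), the sum in Lemma~\ref{lem:holevo} equals $(\sum_kd_ke^{\chi(\Psi_k)})^n$, which gives $C$. The channel $\Delta\Phi^t$ measures $(k,i)$ and then applies $\Psi_k$, so it is entanglement-breaking. Lemmas~\ref{lem:compare}(b) and~\ref{lem:rate} give
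\[
\Ptw(\Phi^t)\le D_\Delta(\Phi^t)\le\max_{p,\rho}R_t(p,\rho)\le P(\Phi^t)\le\Ptw(\Phi^t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
\textbf{Classical capacity.} Use the state $\omega_{k_1'}\otimes\dots\otimes\omega_{k_n'}$ in (F1). Lemma~\ref{lem:W} gives
\[
\chi(\Psi_{k_1}\otimes\dots\otimes\Psi_{k_n})\le n\log\bigl(1+(\Lambda_c-1)a_t^2\bigr).
\]
With Lemma~\ref{lem:holevo}, this proves the upper bound in \eqref{eq:C}.

For the lower bound, choose $k$ with $\mu_{kk}=a_t$. Let $\ell$ be the largest trace norm of a difference of two output states of $\Psi_k$. Sending the two corresponding inputs with equal probability gives $\chi(\Psi_k)\ge\ell^2/8$, by Pinsker's inequality. If $\|x\|_\omega\le1$, then $\|x^0\|_1\le1$ by \eqref{eq:norms} and \eqref{eq:pyth}. The real and imaginary parts of $x^0$ are traceless with trace norm at most one. So each is a difference of two states multiplied by at most $\frac12$, and $\|\Psi_k(x^0)\|_1\le\ell$. It follows that $a_t^2\le\Lambda_c\ell^2$. Lemma~\ref{lem:holevo} and Jensen's inequality now give
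\[
C(\Phi^t)-\log N\ge\sum_l\frac{d_l}N\chi(\Psi_l)\ge\frac{a_t^2}{8N\Lambda_c}.
\]

\textbf{Quantum capacity: lower bound.} Fix $k\in M$ and $l\ne k$. Choose unit vectors $u\in H_{k,2}$ and $v\in H_{l,2}$ that maximize $f=\|\Psi_{kl}(\ketbra uv)\|_1$. Then $f$ is the induced trace norm of $\Psi_{kl}$, and also of $\Psi_{lk}$. By \eqref{eq:norms},
\begin{equation}\label{eq:f}
f^2\ge\max\{\mu_{kl}^2,\mu_{lk}^2\}/\Lambda_c .
\end{equation}
Assume $f>0$. In \eqref{eq:R}, put weight $1-q$ on block $k$ with state $u$, and weight $q\le\frac12$ on block $l$ with state $v$. By Uhlmann's theorem, the two environment states have purifications with overlap $f$. Giving the purifying system to the environment cannot increase $S(Z|E)$. So Lemma~\ref{lem:rate} yields
\[
Q(\Phi^t)-\log d_*\ge h(q)-h(x)-qg_l,\qquad g_l=\log(d_*/d_l).
\]
Here $x\le\frac12$ is the smaller eigenvalue of the mixture of the two purifications. It satisfies $x(1-x)=q(1-q)(1-f^2)$.

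If $l\in M$, take $q=\frac12$. Then $x=\frac{1-f}2$, and the bound is $\log2-h(x)\ge f^2/2$.

If $l\notin M$, note that $y=q(1-f^2)$ satisfies $y(1-y)\ge x(1-x)$, so $x\le y$. Concavity of $h$ gives $h(q)-h(x)\ge(q-x)h'(q)\ge qf^2\log\frac{1-q}q$. Choose $q$ with $\log\frac{1-q}q=1+g_l/f^2$. Then
\[
Q(\Phi^t)-\log d_*\ge qf^2=\frac{f^2}{1+e^{1+g_l/f^2}}\ge\frac{f^2}4\exp\Bigl(-\frac{\log d_*}{f^2}\Bigr).
\]
Both bounds increase with $f$. Inserting \eqref{eq:f} and maximizing over $k,l$ proves \eqref{eq:Qlow}.

\textbf{Quantum and private capacities: upper bound.} Since $\kappa a_t^2\le\kappa\mu_t^2\le g\le1$, Theorem~\ref{thm:exact} and Lemma~\ref{lem:choi} apply. It suffices to bound $R_t(p,\rho)$ for fixed $(p,\rho)$.

Let $r_k=(p_k\rho_k^T)^{1/2}$, acting on a reference copy of $H_{k,2}$. Consider the pure input whose component in block $k$ is $\ket1\otimes\sum_jr_k\ket j\otimes\ket j$, with $\ket1\in H_{k,1}$. Its output $\tau$ has blocks $r_kJ_{kl}r_l$, and $\Delta\tau$ is the block-diagonal part of $\tau$. By \eqref{eq:coh}, $S(Z|E)=D(\tau\|\Delta\tau)$. Apply Lemma~\ref{lem:quad} with $F_k=r_kJ_{kk}^{1/2}$, $G_{kk}=0$, and $G_{kl}=J_{kk}^{-1/2}J_{kl}J_{ll}^{-1/2}$ for $k\ne l$. With $q=\sum_{l\notin M}p_l$, this gives
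\begin{equation}\label{eq:sum}
R_t(p,\rho)-\log d_*\le-gq+\sum_{k\ne l}\gamma_{kl}^2\,\phi(p_k,p_l).
\end{equation}
We split the sum over ordered pairs into three parts, and use \eqref{eq:phi} and \eqref{eq:rows} in each.

Pairs with both indices in $M$ contribute at most $\frac\kappa4b_t^2$. Pairs with neither index in $M$ contribute at most $\frac\kappa4\mu_t^2q\le gq/4$. The remaining pairs contribute nothing if $c_t=0$. Otherwise take $L=g/(\kappa c_t^2)\ge1$. They then contribute at most
\[
2\sum_{k\in M}\sum_{l\notin M}\gamma_{kl}^2\bigl(e^{-L}p_k+Lp_l\bigr)\le\frac\kappa2c_t^2\bigl(e^{-L}+Lq\bigr)=\frac\kappa2c_t^2e^{-L}+\frac{gq}2 .
\]
The terms proportional to $q$ in \eqref{eq:sum} add up to at most $-gq/4\le0$. This proves \eqref{eq:Qup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tri}]
For large $t$, $\xi_t$ lies between the bounds \eqref{eq:Qlow} and \eqref{eq:Qup}. In case (i), $b_t$ decays no faster than exponentially. The last term of \eqref{eq:Qup} decays at least doubly exponentially, so it is $o(b_t^2)$. In cases (ii) and (iii), $b_t=0$ for large $t$, and the claims can be read off. A semigroup consists of invertible maps, and $\cP$ vanishes on off-diagonal corners. So $\mu_{kl}(t)>0$ for all $k\ne l$ and all $t$, which gives the last statement.
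\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alltime}]
\textbf{Asymptotic capacities.} Lemma~\ref{lem:W} gives $D_\cP(\Phi^t)\le w_t$. Iterating the definition of $\alpha_c$, and using $\Phi\cP=\cP\Phi$ and $\rho\le\Lambda_c\cP\rho$, gives $D_\cP(\Phi^t)\le e^{-\alpha_ct}\log\Lambda_c$. Every state in the range of $\cP^{\otimes n}$ is at most $\omega^{\otimes n}$, which has trace $N^n$. So $C(\cP\Phi^t)\le\log N$ by (F1). Parts (a) and (c) of Lemma~\ref{lem:compare} now give \eqref{eq:alltime}.

\textbf{One-shot capacities.} Take a code of size $d$ for $(\Phi^t)^{\otimes n}$, and let $\psi$ purify the joint state of the message (or reference) and the channel input. The success probability or entanglement fidelity is $\tr T\tau$, where $\tau=(\Phi^t)^{\otimes n}\psi$ and $0\le T\le\one$. Put $\sigma=\cP^{\otimes n}\tau$. By Cauchy--Schwarz and Lemma~\ref{lem:W},
\[
(1-\delta)^2\le(\tr T\tau)^2\le\tr(T^2\sigma)\tr(\tau\sigma^{-1}\tau)\le e^{nw_t}\tr T\sigma .
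\]
The number $\tr T\sigma$ is the performance of the same code on $(\cP\Phi^t)^{\otimes n}$. For a classical code it is at most $N^n/d$, since all outputs are at most $\omega^{\otimes n}$. For a quantum code, note that $\cP^{\otimes n}$ has Kraus operators of rank at most $d_*^n$. Hence so does its composition with the other maps. If $F_i$ are these Kraus operators, then
\[
\tr T\sigma=d^{-2}\sum_i|\tr F_i|^2\le d^{-2}d_*^n\sum_i\|F_i\|_2^2=d_*^n/d .
\]
Taking logarithms completes the proof.
\end{proof}

\subsection{Channels with a transient subspace}\label{sec:general}

Now let $\Phi$ be arbitrary. Let $\Pi$ be the support projector of $\cP(\one)$, and let $\Pi_0=\one-\Pi$. The restriction of $\Phi$ to $B(\Pi H)$ is a channel with a full-rank invariant state and the same peripheral subspace \cite{Wolf}. The symbols $N,d_*,\omega,\cA,\Lambda_c$ refer to this restriction. Put
\[
\varepsilon_t=\|\Phi^t-\cP\Phi^t\|_\diamond,\qquad s_t=\max_\rho\tr\bigl(\Pi_0\Phi^t(\rho)\bigr)\le\varepsilon_t .
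\]

\begin{theorem}\label{thm:general}
For every channel $\Phi$, both $C(\Phi^t)-\log N$ and $\Ptw(\Phi^t)-\log d_*$ are $O\bigl(s_t+\varepsilon_t^2\log(1/\varepsilon_t)\bigr)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
If $\Pi_0=0$, use Theorem~\ref{thm:alltime} and $\mu_t=O(\varepsilon_t)$. Otherwise put $\omega_0=\Pi_0/\tr\Pi_0$ and
\[
\cF(X)=\cP(\Pi X\Pi)+\tr(\Pi_0X)\,\omega_0 .
\]
This is a block projection with largest size $d_*$.

The range of $\cP^*$ is $\cP^*(\cA)$. If $a$ is a unitary of $\cA$, then $\cP^*(a)$ is a contraction whose corner $\Pi\cP^*(a)\Pi=a$ is unitary on $\Pi H$. So its off-diagonal corners vanish. Unitaries span $\cA$, and therefore
\begin{equation}\label{eq:split}
\cP(X)=\cP(\Pi X\Pi)+\cP(\Pi_0X\Pi_0).
\end{equation}
It follows that $\cP\Phi^t+s_t\tr(\cdot)\omega_0-\cF\Phi^t$ is completely positive. All output states of $(\cF\Phi^t)^{\otimes n}$ are then at most $(\omega+s_t\omega_0)^{\otimes n}$, so $C(\cF\Phi^t)\le\log(N+s_t)$. By Lemma~\ref{lem:compare}, it remains to bound $D_\cF(\Phi^t)$. This quantity vanishes if $\varepsilon_t=0$, so assume $0<\theta:=s_t+\varepsilon_t^2\le\frac12$.

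Let $\cK=(1-\theta)\cP\Phi^t+\theta\tr(\cdot)\omega_0$. Since $\cF\cK=\cK$, the chain rule gives $D_\cF(\Phi^t)\le\sup_\psi D(\Phi^t\psi\|\cK\psi)$. Split the output space as $\Pi H\oplus\Pi_0H$, with indices $1$ and $0$. Then $J(\cK)=A_1\oplus A_0$, where $A_1=(1-\theta)J(\cP\Phi^t)$ and $A_0=\theta\one\otimes\omega_0$. By \eqref{eq:split},
\[
J(\Phi^t)_{11}\le\Lambda_c\,\cP\bigl(J(\Phi^t)_{11}\bigr)\le\Lambda_cJ(\cP\Phi^t).
\]
A positive block matrix is supported on the direct sum of the supports of its diagonal blocks. Hence $\supp J(\Phi^t)\subseteq\supp J(\cK)$. Next write $J(\cP)=\bigoplus_kB_k\otimes\omega_k$. By Lemma~\ref{lem:structure}, $J(\cP\Phi^t)=J(\Phi^t\cP)$ is unitarily equivalent to $\bigoplus_kB_k\otimes\omega_{k'}$. So the nonzero eigenvalues of $A_1$ are bounded below uniformly in $t$.

The blocks of $Y=J(\Phi^t)-J(\cK)$ satisfy $\|Y_{11}\|,\|Y_{10}\|=O(\varepsilon_t)$ and $\|Y_{00}\|=O(\theta)$. Thus $G_{ij}=A_i^{-1/2}Y_{ij}A_j^{-1/2}$ satisfies
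\[
\|G_{11}\|=O(\varepsilon_t),\qquad\|G_{10}\|=\|G_{01}\|=O(\varepsilon_t/\sqrt\theta),\qquad\|G_{00}\|=O(1).
\]
Represent a pure input by an operator $r$ as in Lemma~\ref{lem:W}, and apply Lemma~\ref{lem:quad} with $F_i=rA_i^{1/2}$. The weights are $1-\theta$ and $\theta$, and $\phi(1-\theta,\theta)=O(\theta\log(1/\theta))$. We get $D(\Phi^t\psi\|\cK\psi)=O(\theta+\varepsilon_t^2\log(1/\theta))$, uniformly in $\psi$. Since $\theta\ge\varepsilon_t^2$, the theorem follows.
\end{proof}

\begin{remark}
Neither term can be removed. Take qubit amplitude damping, so that $N=1$, with survival probability $s=s_t$. Then $\varepsilon_t=\Theta(\sqrt s)$. The inputs $\ket\pm$ give $C\ge h(s/2)-h(x)\sim\frac s4\log\frac1s$, where $x\le\frac12$ solves $x(1-x)=s(1-s)/4$. If each step is followed by complete dephasing, then $\varepsilon_t=\Theta(s)$, and the inputs $\ket0,\ket1$ give $C\ge h(s/2)-\frac12h(s)\sim\frac s2\log2$. The second example also shows that quadratic convergence can fail without a full-rank invariant state.
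\end{remark}

\section{Examples: collective noise and Pauli noise}

\subsection{Collective rotations}

Let $n\ge2$ qubits undergo a common random rotation, with generator
\[
\mathcal L(\rho)=-\sum_{u\in\{x,y,z\}}[S_u,[S_u,\rho]],
\]
where $S_x,S_y,S_z$ are the total spin operators. Exponential capacity bounds for noise of this type appear in \cite{BJLRS}. The semigroup is GNS-symmetric for the maximally mixed state, so \eqref{eq:old} applies as well. Its blocks are labelled by the total spin $j$, with
\[
\dim H_{j,2}=2j+1,\qquad d_j=\frac{2j+1}{n/2+j+1}\binom n{n/2+j}.
\]
On the corner $(j_1,j_2)$, the map $-\mathcal L$ is a Casimir operator, with eigenvalues $m(m+1)$ for the integers $|j_1-j_2|\le m\le j_1+j_2$. Hence $\mu_t=a_t=e^{-2t}$, and $\mu_{j_1j_2}=e^{-2t}$ whenever $|j_1-j_2|=1$.

To locate the largest blocks, observe that
\[
\frac{d_{j+1}}{d_j}=\frac{(2j+3)(n-2j)}{(2j+1)(n+2j+4)}=1+\frac{2\bigl(n+2-(2j+2)^2\bigr)}{(2j+1)(n+2j+4)}.
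\]
So $d_j$ is unimodal, and its maximum is attained twice exactly when $n+2=(2j+2)^2$ for an allowed spin $j$. If $n+2=r^2$, then $j=r/2-1$ is allowed, because $r$ and $n$ have the same parity and $2\le r\le n$. Theorem~\ref{thm:rates} therefore gives $C(\cT_t)-\log N=\Theta(e^{-4t})$ for each fixed $n$, while
\[
Q(\cT_t)-\log d_*=\begin{cases}\Theta(e^{-4t})&\text{if $n+2$ is a perfect square},\\[2pt]
\exp\bigl(-\Theta(e^{4t})\bigr)&\text{otherwise}.\end{cases}
\]
The same holds for $P$, $\Qtw$ and $\Ptw$. For instance, the quantum excess of seven qubits decays exponentially, and that of six or eight qubits decays doubly exponentially. The spectral gap is the same in all three cases.

\subsection{Pauli noise}

A qubit Pauli channel whose four probabilities are positive has $K=d_*=1$ and $\Lambda_c=4$. Theorem~\ref{thm:exact} gives $\Ptw(\Phi^t)=0$ for $t\ge\log(32)/(2\lambda)$. For the channel studied in \cite{FGRT}, with $p_x=p_y=p_z=0.00047$, we have $\lambda\ge0.00188$, so $t\ge922$ suffices. From then on, any active error-correction scheme with a positive rate outperforms passive storage. The bound \eqref{eq:old} certifies this for the five-qubit code only from $t\approx8000$ \cite{FGRT}. It is well known that this particular channel becomes entanglement-breaking. The example shows that the general bound now detects it.

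\begin{remark}
We have not optimized the constants in Theorem~\ref{thm:rates}, and we do not determine the leading constant for $Q$. For channels without a full-rank invariant state, Theorem~\ref{thm:general} is only an upper bound, and the exact rate for each such channel remains open.
\end{remark}

\end{document}
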